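\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Lay}{\mathrm{LP}_{\mathrm{lay}}}
\newcommand{\Path}{\mathrm{LP}_{\mathrm{path}}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Nearly Logarithmic Approximation Without Slack for\\ Length-Constrained Directed Steiner Tree in Minor-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In length-constrained directed Steiner tree, we must buy a cheap subgraph in which a root reaches each of $k$ terminals by a path of length at most $h$. For planar digraphs, Hershkowitz, Huang, Jain and Korimilli recently gave an $O(\log^2 k/\epsilon)$ approximation that may exceed $h$ by a factor of $1+\epsilon$.

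We give a deterministic polynomial-time $O(\log k\log\log k)$ approximation that never exceeds $h$ and works for every fixed excluded minor. The ratio holds against a time-layered LP. Against the path LP used in earlier work, we obtain $O(\log k\log\log k/\epsilon)$ with length slack $1+\epsilon$. Even without lengths, this improves the $O(\log^2 k)$ bound on the integrality gap of planar directed Steiner tree. In place of separators, the algorithm uses the fact that flows in minor-free graphs must collide. We also lower the length slack for planar directed Steiner forest from $6+\epsilon$ to $1+\epsilon$, and show that without slack the path LP has integrality gap $\Omega(\log k/\log\log k)$ on planar digraphs.
\end{abstract}

\section{Introduction}
A network design problem asks for a cheap subgraph that connects prescribed vertices. In a \emph{length-constrained} problem, the connections must also be short. The input includes a graph $G=(V,E)$, costs and lengths $c,l:E\to\mathbb Z_{\ge0}$, and a bound $h$. In \textbf{length-constrained directed Steiner tree (LC-DST)}, a root $r$ must reach each of $k$ terminals within length $h$. In \textbf{length-constrained directed Steiner forest (LC-DSF)}, each of $k$ sources $s_i$ must reach its own sink $t_i$ within length $h$. The undirected versions are \textbf{LC-ST} and \textbf{LC-SF}. An algorithm has \textbf{length slack $\beta$} if its paths may have length $\beta h$ while its cost is compared with the optimum for $h$. Slack $1$ therefore means that the output is feasible.

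LC-DST contains directed Steiner tree (DST). On general digraphs, the best polynomial-time ratio known for DST is $O(k^\epsilon)$ \cite{charikar}, and its flow LP has integrality gap $\Omega(\sqrt k)$ \cite{zk}. Planar digraphs are far more tractable. Friggstad and Mousavi \cite{fm} used shortest-path separators to get an $O(\log k)$ approximation, and Chekuri, Jain, Kulkarni, Zheng and Zhu \cite{cjkzz} bounded the integrality gap by $O(\log^2k)$.

Three recent papers add lengths to this approach. Hershkowitz and Huang \cite{hh} gave an $O(\log^{1+\epsilon}k)$ approximation with slack $1+\epsilon$ for undirected planar graphs. Chekuri and Jain \cite{cj} handled planar digraphs with ratio $O(\log k)$ and slack $O(\log k)$. Most recently, Hershkowitz, Huang, Jain and Korimilli \cite{hhjk} gave an LP-competitive $O(\log^2k/\epsilon)$ approximation with slack $1+\epsilon$ for planar LC-DST. All of these algorithms violate the length bound, and in the directed case a small violation costs a second logarithm. This raises the question:
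\begin{quote}\centering
\textit{Can planar LC-DST be approximated almost as well as planar DST,\\ with no length slack at all?}
\end{quote}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcccc}
\toprule
\textbf{Problem}&\textbf{Reference}&\textbf{Cost Approximation}&\textbf{Length Slack}&\textbf{Compared With}\\
\midrule
LC-DST&\cite{cj}&$O(\log k)$&$O(\log k)$&$\OPT$\\
&\cite{hhjk}&$O(\log^2k/\epsilon)$&$1+\epsilon$&path LP\\
&Theorem~\ref{thm:main}&$O(\log k\log\log k)$&$1$&layered LP\\
&Theorem~\ref{thm:path}&$O(\log k\log\log k/\epsilon)$&$1+\epsilon$&path LP\\
\midrule
LC-SF&\cite{hhjk}&$O(\log^5k/\epsilon^2)$&$1+\epsilon$&path LP\\
&Theorem~\ref{thm:forest}(a)&$O(\log^4k\log\log k/\epsilon^2)$&$1+\epsilon$&path LP\\
\midrule
LC-DSF&\cite{hhjk}&$O(\log^6k/\epsilon)$&$6+\epsilon$&$\OPT$\\
&Theorem~\ref{thm:forest}(b)&$O(\log^5k\log\log k/\epsilon)$&$6+\epsilon$&$\OPT$\\
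&Theorem~\ref{thm:forest}(c)&$O(\log^6k\log\log k/\epsilon)$&$1+\epsilon$&$\OPT$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees on planar graphs. Theorems~\ref{thm:main} and~\ref{thm:path} hold for any fixed excluded minor.}
\label{tab}
\end{table}

\subsection{Our Contributions}
We answer this question affirmatively, and for a wider class of graphs. Table~\ref{tab} lists our bounds. The two LPs named there are defined in Section~\ref{sec:lp}, and both have value at most $\OPT$.

\begin{theorem}[LC-DST without slack]\label{thm:main}
For every fixed $p$, there is a deterministic polynomial-time algorithm for LC-DST on $K_p$-minor-free digraphs that returns a feasible solution of cost $O(\log k\log\log k)$ times the value of the layered LP. Lengths may be given in binary, and each terminal may have its own length bound.
\end{theorem}
\noindent
Compared with the LC-DST theorem of \cite{hhjk}, this removes the slack, removes the factor $1/\epsilon$, and replaces one $\log k$ by $\log\log k$. When all lengths and bounds are $0$, the layered LP is the flow LP for DST. Its integrality gap on planar and minor-free digraphs is therefore $O(\log k\log\log k)$, which improves the planar bound of \cite{cjkzz}.

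The theorem of \cite{hhjk} is stated against the path LP, and we improve it in that form as well.

\begin{theorem}[LC-DST against the path LP]\label{thm:path}
For every fixed $p$ and any $\epsilon\in(0,1)$, there is a polynomial-time algorithm for LC-DST on $K_p$-minor-free digraphs with length slack $1+\epsilon$ and cost $O(\log k\log\log k/\epsilon)$ times the value of the path LP.
\end{theorem}
\noindent
The gains carry over to the forest problems.

\begin{theorem}[Forests]\label{thm:forest}
For any $\epsilon\in(0,1)$, planar graphs admit the following polynomial-time algorithms, with running time polynomial in $1/\epsilon$ as well:
\begin{itemize}
\item[(a)] an LP-competitive $O(\log^4k\log\log k/\epsilon^2)$ approximation for LC-SF with slack $1+\epsilon$;
\item[(b)] an $O(\log^5k\log\log k/\epsilon)$ approximation for LC-DSF with slack $6+\epsilon$;
\item[(c)] an $O(\log^6k\log\log k/\epsilon)$ approximation for LC-DSF with slack $1+\epsilon$.
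\end{itemize}
\end{theorem}
\noindent
Parts (a) and (b) follow from known reductions. Part (c) uses a new way of choosing junctions. Finally, we show that the path LP itself is weak when the slack is small.

\begin{theorem}[Integrality gap]\label{thm:gap}
For every integer $s\ge2$, there is a planar LC-DST instance with $k<s^s$ terminals in which every solution with length slack $1+1/s$ costs at least $(1-1/e)s$ times the value of the path LP. In particular, without slack its integrality gap is $\Omega(\log k/\log\log k)$.
\end{theorem}

\paragraph{What Remains Open.} The natural target for Theorem~\ref{thm:main} is $O(\log k)$. That would match planar DST and settle the question of \cite{fm} about minor-free digraphs. We fall short of it by a factor of $\log\log k$, which arises in two separate places in Lemma~\ref{lem:cost}. We also do not know whether the layered LP has a constant gap on these graphs.

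\subsection{Overview and Intuition}
\paragraph{Replacing Separators.} A separator can replace the beginning of a path that crosses it, but this keeps the path short only if the separator reaches the crossing no later. The separators of \cite{hh,cj,hhjk} trade length against cost, so they can be late. We buy pieces of the LP's own flow paths instead. When two flow paths meet, one of them is there first. Buying that one lets the other begin at the meeting point with no delay.

\paragraph{Flows Must Collide.} Suppose that the LP has value $X$, and that every terminal has at least $\lambda$ flow on paths whose unpaid part costs about $\rho$. A crossing-number argument shows that two random such parts meet with probability $\Omega(\lambda\rho/X)$. Spending $O(X/\lambda)$ therefore shortens a constant fraction of this flow. Flow that is never shortened has to be discarded. There are $\log k$ scales $\rho$, so it seems that we need $\lambda\approx1/\log k$ and must spend at least $X\log k$ on each scale.

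\paragraph{Charging to Far Mass.} In the layered LP, each variable is an edge together with a time. It thus has a well-defined \emph{price}, the cost of reaching it on time. Only variables of high price matter at a given scale. Say that they have total mass $\mu X$. We would like to spend about $\mu X\log k$ on them and never see them again. The difficulty is that our purchases lower their prices, so they may return at the next scale.

We resolve this with a dichotomy. If some purchase makes far mass cheap at a rate of $\Omega(\mu)$ per unit of cost, we make it. Spending $O(X)$ in this way halves $\mu$, and only $O(\log\log k)$ halvings matter on each scale. Otherwise we run a \emph{cutting round}. It spends about $\mu X\log k$, up to a $\log\log k$ factor, but shortens a path only after $\Omega(\mu\log k)$ purchases have hit it. Since no purchase is efficient, little of the far mass lies behind so many hits, and about half of it leaves the solution for good. The values of $\mu$ over all rounds thus sum to $O(1)$. This sum pays both for the purchases and for the discarded flow.

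\subsection{Related Work}
\paragraph{Layered Formulations.} Gouveia, Simonetti and Uchoa \cite{gsu} introduced the layered cut formulation for hop-constrained spanning trees. Our layered LP is its analogue for general lengths. We compare it with the path LP by averaging over delays, a familiar device for flows over time \cite{fs}. Our solver and our treatment of discarded flow use standard multiplicative weights \cite{pst}.

\paragraph{Crossing Arguments.} Lemma~\ref{lem:collide} is a capacitated version of the crossing lemma \cite{acns,leighton}, with the usual sampling proof. Biswal, Lee and Rao \cite{blr} brought such arguments to flows in minor-free graphs, where they used them to bound eigenvalues.

\paragraph{Junction Trees.} Section~\ref{sec:forest} follows the junction scheme of Chekuri, Hajiaghayi, Kortsarz and Salavatipour \cite{chks}, which Chekuri and Jain \cite{cjdsf,cj} combined with Thorup's decomposition \cite{thorup} of planar digraphs. We split each length budget at a median, as in \cite{hhjk}.

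\section{Preliminaries}
\subsection{Notation}
Minors refer to the underlying undirected graph, and we assume $p\ge5$. Let $n=|V|$, and let $d_H(u,v)$ be the distance under $l$ in a subgraph $H$. In LC-DST, the terminal set is $S\subseteq V\setminus\{r\}$, terminal $t$ has length bound $h_t\le h$, and the instance is assumed feasible. Logarithms have base $2$ and are taken to be at least $1$ inside $O(\cdot)$. Put $L=\max\{1,\lceil\log k\rceil\}$.

We think of length as time. A \emph{state} is a pair $(v,\tau)$ with $v\in V$ and $\tau\in\{0,\dots,h\}$. A \emph{timed edge} $(e,\tau)$ stands for entering the edge $e$ at time $\tau$.

\begin{definition}[Route]
A \textbf{route} for a terminal $t$ is a sequence of states $(v_0,\tau_0),\dots,(v_q,\tau_q)=(t,h_t)$, with $q\ge0$, such that $v_0,\dots,v_q$ is a simple directed path whose edges $e_j=(v_j,v_{j+1})$ satisfy $\tau_j+l(e_j)\le\tau_{j+1}$. It uses the timed edges $(e_j,\tau_j)$. It is \textbf{rooted} if $v_0=r$.
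\end{definition}
\noindent
We write $|P|$ for the number of edges of a route $P$. Every suffix of a route is a route.

\subsection{Linear Programming Relaxations}\label{sec:lp}
Both relaxations have the form
\[
\min\sum_a c(a)x_a\quad\text{s.t.}\quad \sum_{P\in\mathcal R_t}f_P\ge1\ \ \forall t,\qquad \sum_{P\in\mathcal R_t:\,a\in P}f_P\le x_a\ \ \forall t,a,\qquad x,f\ge0 .
\]
In the \textbf{path LP} of \cite{cj,hhjk}, $a$ ranges over edges and $\mathcal R_t$ is the set of $r$-$t$ paths of length at most $h_t$. In the \textbf{layered LP}, $a$ ranges over timed edges, $c(e,\tau)=c(e)$, and $\mathcal R_t$ is the set of rooted routes for $t$. We denote their values by $\Path$ and $\Lay$.

We have $\Lay\le\OPT$. Indeed, take a shortest-path tree $T$ from $r$ to the terminals inside an optimal solution, and set $x_{(u,v),\,d_T(r,u)}=1$ for each $(u,v)\in T$.

\begin{lemma}[Comparing the LPs]\label{lem:smear}
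If all terminals have the same bound, then $\Lay(h+\lfloor\epsilon h\rfloor)\le(1+1/\epsilon)\,\Path(h)$, where the argument denotes that bound.
\end{lemma}
\begin{proof}
Let $(x,f)$ solve the path LP, and let $\Delta=\lfloor\epsilon h\rfloor+1>\epsilon h$. Replace each path $P$ by $\Delta$ routes, each with flow $f_P/\Delta$, that leave $r$ at times $0,\dots,\Delta-1$ and wait only at the terminal. A timed edge lies on at most one of these routes, so the capacities $x_{e,\tau}=x_e/\Delta$ suffice. There are $h+\Delta$ times $\tau$, and $(h+\Delta)/\Delta\le1+1/\epsilon$.
\end{proof}
\noindent
The layered LP is exponentially large when lengths are in binary. Appendix~\ref{app} shows how to solve it approximately and make all costs equal, in the following sense.

\begin{lemma}[Normal form]\label{lem:normal}
Suppose that the edges of cost $0$ are not a feasible solution. In polynomial time we can compute a subdivision $G'$ of a subgraph of $G$, a power of two $X$ with $8kL\le X=O(kn)$, and a feasible solution $(x,f)$ of polynomial support to the layered LP on $G'$, such that:
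\begin{enumerate}
\item $\sum_ax_a\le X$, each terminal has flow exactly $1$, and each route with positive flow has at most $X$ edges;
\item any feasible edge set $T$ of $G'$ yields a feasible solution in $G$ of cost $O(|T|/X)\cdot\Lay$.
\end{enumerate}
\end{lemma}

\subsection{Collisions in Minor-Free Graphs}
There is a constant $D=O(p^4)$, with $D\ge1$, such that every simple graph with $N\ge1$ vertices and at least $DN$ edges contains a subdivision of $K_{p^2}$ \cite{bt,ks}. The next lemma is the only place where the LC-DST algorithm uses the excluded minor.

\begin{lemma}[Collision]\label{lem:collide}
Let $G$ be $K_p$-minor-free, let $z\in\mathbb R_{\ge0}^V$, and let $Z=\sum_vz_v$. Let $P$ be a random path such that $\Pr[P\text{ starts at }v\mid P\text{ ends at }t]\le z_v$ for every $v$ and every possible end $t$. Then two independent copies of $P$ share a vertex with probability at least $1/(25D^2Z)$.
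\end{lemma}
\begin{proof}
Call this probability $\beta$. The hypothesis gives $Z\ge1$, so $N:=\lceil4DZ\rceil\le5DZ$. Independently draw $t_1,\dots,t_N$ from the distribution of the end of $P$, and $v_1,\dots,v_N$ from $z/Z$. Build a bipartite graph on these $2N$ draws as follows. Independently for each pair $(i,j)$, include the edge $ij$ with probability $\Pr[P\text{ starts at }v_j\mid P\text{ ends at }t_i]/z_{v_j}$. If it is included, give it a path drawn from $P$ conditioned on these two endpoints.

For a fixed path $P_0$, the edge $ij$ is present with path $P_0$ with probability $\Pr[P=P_0]/Z$. The outcomes for $ij$ and $i'j'$ are independent when $i\ne i'$ and $j\ne j'$. So the expected number of edges is $N^2/Z$. The expected number of pairs of disjoint edges whose paths meet is at most $N^4\beta/(2Z^2)$. Delete one edge from each such pair, and call the result $H$.

We claim that $H$ contains no subdivision of $K_{p^2}$. Otherwise it contains a subdivision of $K_p$ in which every edge of $K_p$ is replaced by at least three edges. For a branch vertex $b$, let $U_b\subseteq G$ be the union of the paths of the subdivision's edges at $b$. For two branch vertices, let $U_{bb'}$ be the union of the paths of the edges between them, omitting the first and last edge. All these sets are connected. Disjoint edges of $H$ have disjoint paths. Hence the sets $U_b$ are pairwise disjoint, the sets $U_{bb'}$ are pairwise disjoint, and $U_{bb'}$ meets $U_b$ and $U_{b'}$ but no other $U_{b''}$. This gives a $K_p$ minor in $G$, a contradiction.

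So $H$ has fewer than $2DN\le N^2/(2Z)$ edges. Taking expectations gives $N^4\beta/(2Z^2)\ge N^2/(2Z)$, and therefore $\beta\ge Z/N^2\ge1/(25D^2Z)$.
\end{proof}

\section{LP-Competitive Length-Constrained Directed Steiner Tree}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:path}. We work in the graph $G'$ of Lemma~\ref{lem:normal}, which is still $K_p$-minor-free. Our goal is a feasible edge set of size $O(D^2XL\log2L)$. We never change $x$, and we call $x(A)=\sum_{a\in A}x_a$ the \emph{mass} of a set $A$ of timed edges. Fix
\[
\kappa=2^{-19}D^{-2},\qquad \eta=2^{-11}\kappa,\qquad R=\text{the power of two in }[32L,64L).
\]

\subsection{Algorithm}
The algorithm maintains a set $T$ of bought edges, initially empty.

\begin{definition}[Price and Bill]
The \textbf{price} of a state $(v,\tau)$ is the least number of edges in a path $A$ from some vertex $u$ to $v$ with $d_T(r,u)+l(A)\le\tau$. The price of a timed edge $((v,v'),\tau)$ is that of $(v,\tau)$. To \textbf{buy} a route $Q$ is to add to $T$ the edges of $Q$ and a path attaining the price of its first state. The \textbf{bill} $b(Q)$ is that price plus $|Q|$.
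\end{definition}
\noindent
Prices can be computed by Bellman--Ford. They never increase as $T$ grows. Along a route, the price rises by at most $1$ per edge.

\begin{definition}[Hit]
A route $Q$ \textbf{hits} a state $(v,\tau)$ if it contains a state $(v,\tau')$ with $\tau'\le\tau$. It hits a route if it hits some state of that route.
\end{definition}
\noindent
After we buy $Q$, every state that it hits has price $0$. If two routes share a vertex, then at least one of them hits the other.

Call a route $P$ \emph{anchored} if its first state has price at most $|P|$. Every state of an anchored route has price at most $2|P|$, and the route stays anchored as $T$ grows.

For each terminal $t$ we keep a list $\mathcal P_t$ of anchored routes with weights $f_P$. Initially it holds the rooted routes that carry the flow of $t$. The only changes to a list are discarding a route and replacing a route by a suffix of the same weight. Thus the routes in $\mathcal P_t$ that use a timed edge $a$ always have total weight at most $x_a$. We also keep an integer $J$ such that every listed route has at most $2^J$ edges.

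A timed edge is \emph{live} if some listed route uses it. For each integer $j$, put
\[
M_j:=x\big(\{a:\ a\text{ is live and has price more than }2^j\}\big)+X/L .
\]
Each $M_j$ lies in $[X/L,2X]$ and never increases. While $2^J>X/k$, we perform Step 1 followed by either Step 2 or Step 3.

\paragraph{Step 1: Choosing a Scale.} Replace each listed route by its shortest anchored suffix. Then choose an integer $i\le J$ maximizing $16^iM_i$, and set
\[
M=M_i,\qquad \mu=M/X\in[1/L,2],\qquad \rho=2^{i-1}.
\]
Comparing $i$ with $J$ gives $16^{J-i}\le2L$. Hence
\begin{equation}\label{eq:range}
4\le X/(2kL)<2^i\le X .
\end{equation}
In particular, $\rho$ is an even integer, and only $O(L)$ values of $i$ are ever chosen.

\begin{definition}[Candidate and Cover]
A listed route is \textbf{long} if it has more than $\rho$ edges. Its \textbf{tail} is its suffix with $\rho$ edges. A \textbf{candidate} is a suffix $Q$ of a long route with $\rho/2<|Q|\le\rho$. Let $F$ be the set of live timed edges of price more than $2\rho$. The \textbf{cover} $\cov(Q)$ is the set of $a\in F$ that lie on some tail after a state of that tail which $Q$ hits.
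\end{definition}
\noindent
Note that $x(F)=M-X/L$. Buying $Q$ lowers the price of every timed edge in $\cov(Q)$ to at most $\rho$.

\paragraph{Step 2: Greedy Purchase.} If some candidate $Q$ satisfies $x(\cov(Q))\ge\eta\mu\,b(Q)$, we buy it.

\paragraph{Step 3: Cutting Round.} Otherwise we run Algorithm~\ref{alg:round}, which shortens or discards every long route, and we set $J=i-1$. Throughout the round, the candidates, prices, bills, covers, $F$ and the $M_j$ keep their values from the start of the round. A purchase adds at most its recorded bill to $|T|$. The same candidate may be bought several times, and each time counts as a separate purchase.

Let $\lambda_0$ be the largest power of two that is at most $\mu/16$. The round has one \emph{stage} for each $\lambda=\frac12,\frac14,\dots,\lambda_0$. Since $\lambda_0>\mu/32\ge1/(32L)$, there are at most $\log(32L)$ stages, and $\lambda R$ is a positive integer in each of them.

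Let $u_t$ be the current total weight of the long routes in $\mathcal P_t$. In stage $\lambda$, a terminal is \emph{active} while $\lambda<u_t\le2\lambda$. For an active $t$, let $\phi_t(Q)$ be the fraction of the weight $u_t$ that lies on long routes whose tails $Q$ hits. Each terminal also has a multiplier $w_t$, initially $1$, which records how much flow it has lost.

\begin{algorithm}[ht]
\caption{CuttingRound}\label{alg:round}
\begin{algorithmic}[1]
\State $W\gets\sum_tw_t$
\For{$\lambda=\frac12,\frac14,\dots,\lambda_0$}
  \State $s\gets\lambda R$; set $y_t\gets w_t$ for all $t$; give every long route a counter equal to $0$
  \While{$Y:=\sum_{t\text{ active}}y_t>16^{-s}W$}
    \State Buy a candidate $Q$ maximizing $\sum_{t\text{ active}}y_t\phi_t(Q)/b(Q)$
    \For{each active $t$}
      \State $y_t\gets(1-\phi_t(Q)/4)\,y_t$
      \For{each long $P\in\mathcal P_t$ whose tail $Q$ hits}
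        \State Add $1$ to the counter of $P$
        \If{the counter equals $s$}
          \State Shorten $P$ to start at its last state hit by one of these $s$ purchases
        \EndIf
      \EndFor
    \EndFor
  \EndWhile
\EndFor
\State For each $t$, set $w_t\gets2^{\lceil Ru_t\rceil}w_t$ and discard the long routes in $\mathcal P_t$
\end{algorithmic}
\end{algorithm}

A shortened route has at most $\rho$ edges and starts at a state that $T$ now reaches on time. It is therefore anchored and no longer long, and both invariants on the lists are preserved. Algorithm~\ref{alg:main} gives the whole procedure. Each cutting round lowers $J$, so there are at most $L$ rounds.

\begin{algorithm}[ht]
\caption{LC-DST Rounding Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State $T\gets\emptyset$; $J\gets\log X$; $w_t\gets1$ for all $t$; fill the lists $\mathcal P_t$ from $f$
\While{$2^J>X/k$}
  \State Replace each listed route by its shortest anchored suffix; choose $i\le J$ maximizing $16^iM_i$
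  \If{some candidate $Q$ has $x(\cov(Q))\ge\eta\mu\,b(Q)$} buy $Q$
  \Else{} run \textsc{CuttingRound} and set $J\gets i-1$
  \EndIf
\EndWhile
\State Buy one route from each $\mathcal P_t$ and \Return $T$
\end{algorithmic}
\end{algorithm}

\subsection{Analyzing a Stage}
We first use the collision lemma to show that a stage can always make progress.

\begin{lemma}[Good Purchase]\label{lem:good}
Whenever $Y>0$ in stage $\lambda$, some candidate $Q$ satisfies
\[
\sum_{t\text{ active}}y_t\phi_t(Q)\ \ge\ \frac{\kappa\lambda\,b(Q)}{M}\,Y .
\]
\end{lemma}
\begin{proof}
For an active terminal $t$, draw a random candidate as follows. Choose a long route $P\in\mathcal P_t$ with probability $f_P/u_t$, and then choose one of its $\rho/2$ candidate suffixes uniformly. Since $u_t>\lambda$ and routes are simple, this candidate begins with a given timed edge $a$ with probability at most $2x_a/(\lambda\rho)$.

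A candidate is a proper suffix of a listed route, so by Step 1 it is not anchored. Its first state therefore has price more than $\rho/2$. This price is also at most $2^{J+1}$. Say that the candidate has \emph{class} $q\ge1$ if the price lies in $(2^{q-2}\rho,2^{q-1}\rho]$. A candidate of class $q$ has
\[
b(Q)\le2^{q-1}\rho+\rho\le2^q\rho .
\]
Its first timed edge is live and has price more than $2^j$, where $j=i+q-3\le J$. By the choice of $i$, all such timed edges together have mass at most $M_j\le16^{3-q}M$.

Since $\sum_{q\ge1}2^{-q}=1$, each active terminal has a class $q$ that its random candidate takes with probability at least $2^{-q}$. Assign the terminal to one such class. For the same reason, there is a $q$ whose assigned terminals $U$ satisfy $\sum_{t\in U}y_t\ge2^{-q}Y$.

Choose $t\in U$ with probability proportional to $y_t$, and draw its random candidate conditioned on having class $q$. Given $t$, this candidate begins with $a$ with probability at most $2^{q+1}x_a/(\lambda\rho)$. Group the possible first timed edges by their starting vertex. Then Lemma~\ref{lem:collide} applies with
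\[
Z\le\frac{2^{q+1}\,16^{3-q}M}{\lambda\rho}=\frac{2^{13}M}{8^q\lambda\rho}.
\]
Two independent such candidates share a vertex with probability at least $1/(25D^2Z)$. By symmetry, the first hits the second with probability at least $1/(50D^2Z)$. Fix an outcome $Q$ of the first for which this bound holds.

Hitting a candidate implies hitting the tail it came from. Undoing the restriction to $U$ and the conditioning on the class loses a factor of at most $2^q$ each. Hence
\[
\sum_{t\text{ active}}y_t\phi_t(Q)\ge\frac{4^{-q}\,Y}{50D^2Z}\ge\frac{2^q\rho\,\lambda}{50\cdot2^{13}D^2M}\,Y\ge\frac{\kappa\lambda\,b(Q)}{M}\,Y.\qedhere
\]
\end{proof}

\begin{lemma}[Stage]\label{lem:stage}
The bills of the purchases in a stage sum to at most $16RM/\kappa$. The terminals that are active when the stage ends satisfy $\sum_tw_t\le8^{-s}W$.
\end{lemma}
\begin{proof}
Only active terminals change $u_t$, so no terminal becomes active during a stage. By Lemma~\ref{lem:good}, buying $Q$ multiplies $Y$ by at most $\exp(-\kappa\lambda b(Q)/(4M))$. Initially $Y\le W$, and before each purchase $Y>16^{-s}W$. Since bills are at least $1$, the stage ends. The bills of all purchases but the last sum to at most $4Ms\ln16/(\kappa\lambda)\le12RM/\kappa$. As $\phi_t\le1$, Lemma~\ref{lem:good} bounds the last bill by $M/(\kappa\lambda)\le RM/\kappa$.

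Now let $t$ be active at the end. Its long routes weighed at most $2\lambda$ at the start, and each was hit at most $s$ times while long. Since $u_t>\lambda$ throughout, the values $\phi_t(Q)$ over the stage sum to at most $2s$. For $\phi\in[0,1]$ we have $1-\phi/4\ge2^{-\phi/2}$, so $y_t\ge2^{-s}w_t$. The stage ends with $Y\le16^{-s}W$, which proves the second claim.
\end{proof}

\subsection{Charging Cost to Mass}
The next lemma is the reason for waiting for $s$ hits before shortening a route.

\begin{lemma}[Mass Drop]\label{lem:mass}
A cutting round lowers the mass of the live timed edges by at least $M/2-X/L$. Consequently, the values of $\mu$ over all rounds sum to at most $4$.
\end{lemma}
\begin{proof}
We bound the mass of the part of $F$ that is still live after the round. A route that was not long is anchored and has at most $\rho$ edges, so it avoids $F$. The remaining routes were shortened in some stage $\lambda$. If such a route still uses $a\in F$, then $a$ comes after a hit by each of $s=\lambda R$ purchases of that stage. So $a$ lies in the covers of $s$ purchases.

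Step 2 did not apply, so $x(\cov(Q))<\eta\mu\,b(Q)$ for every candidate $Q$. By Lemma~\ref{lem:stage}, the part of $F$ kept live by stage $\lambda$ has mass at most
\[
\frac1{\lambda R}\cdot\eta\mu\cdot\frac{16RM}{\kappa}=\frac{16\eta\mu M}{\kappa\lambda}.
\]
Over all stages, $\sum1/\lambda<2/\lambda_0<64/\mu$. The part of $F$ that stays live thus has mass at most $2^{10}\eta M/\kappa=M/2$. Since $x(F)=M-X/L$, the first claim follows.

The live mass starts at no more than $X$ and never increases, and there are at most $L$ rounds. Summing over the rounds gives $\sum M/2\le X+L\cdot X/L=2X$.
\end{proof}

\begin{lemma}[Total Cost]\label{lem:cost}
The bills of all purchases sum to $O(D^2XL\log2L)$.
\end{lemma}
\begin{proof}
A greedy purchase at index $i$ lowers $M_i$ from $M$ to some $M'\le M-\eta Mb(Q)/X$. Therefore
\[
b(Q)\le\frac X\eta\cdot\frac{M-M'}M\le\frac X\eta\ln\frac M{M'} .
\]
Since $M_i$ never increases and stays in $[X/L,2X]$, the greedy purchases at index $i$ have total bill at most $(X/\eta)\ln2L$. By \eqref{eq:range}, there are $O(L)$ such indices.

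A cutting round has at most $\log(32L)$ stages, each with total bill at most $16R\mu X/\kappa$. By Lemma~\ref{lem:mass}, all rounds together have total bill at most $64RX\log(32L)/\kappa$.

Finally, the last line of Algorithm~\ref{alg:main} buys $k$ anchored routes with at most $X/k$ edges each. Their bills sum to at most $2X$.
\end{proof}

\subsection{Charging Lost Flow to Mass}
It remains to check that the last line of the algorithm finds a route for every terminal.

\begin{lemma}[Routes Survive]\label{lem:survive}
No list $\mathcal P_t$ ever becomes empty.
\end{lemma}
\begin{proof}
Consider the final update in a round, and let $s_0=\lambda_0R$. A terminal with $u_t\le\lambda_0$ has $w_t$ multiplied by at most $2^{s_0}$. Any other terminal has $u_t\in(\lambda,2\lambda]$ for some stage $\lambda$, and its multiplier grows by a factor of at most $4^s$, where $s=\lambda R$. Such a terminal was active in no later stage, so it was active when stage $\lambda$ ended. By Lemma~\ref{lem:stage}, the new sum of the multipliers is at most
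\[
2^{s_0}W+\sum_\lambda4^s\,8^{-s}W\le(2^{s_0}+1)W\le4^{s_0}W\le2^{\mu R/8}W .
\]
Here we used that the values of $s$ are distinct positive integers and that $\lambda_0\le\mu/16$.

The multipliers initially sum to $k$. By Lemma~\ref{lem:mass}, they never sum to more than $k\,2^{R/2}$. If $t$ has lost routes of total weight $\delta$, then $w_t\ge2^{R\delta}$. Hence $\delta\le(\log k)/R+1/2<1$, whereas $t$ started with weight $1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:path}}
\begin{proof}
If the edges of cost $0$ are feasible, we return them. Otherwise we apply Lemma~\ref{lem:normal} and run Algorithm~\ref{alg:main}. By Lemma~\ref{lem:survive}, it buys a route for every terminal $t$, after which $d_T(r,t)\le h_t$. By Lemmas~\ref{lem:cost} and~\ref{lem:normal}, the resulting solution in $G$ costs $O(p^8\log k\log\log k)\cdot\Lay$.

Every candidate has bill at least $1$, so Lemma~\ref{lem:cost} also bounds the number of purchases by a polynomial. There are polynomially many candidates at any time, and all numbers have polynomial bit length. This proves Theorem~\ref{thm:main}.

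For Theorem~\ref{thm:path}, run the same algorithm with length bound $h+\lfloor\epsilon h\rfloor$ and apply Lemma~\ref{lem:smear}.
\end{proof}

\section{Length-Constrained Steiner Forests}\label{sec:forest}
In this section we prove Theorem~\ref{thm:forest}. The first two parts follow from Theorem~\ref{thm:path} and the following reductions.

\begin{lemma}[{\cite[Lemma 4.1]{hhjk}}]
An algorithm for planar LC-ST with slack $1+\epsilon/4$ and ratio $\alpha$ against the path LP gives an LP-competitive $O((\alpha+\log k)\log^3k/\epsilon)$ approximation for planar LC-SF with slack $1+\epsilon$, with polynomial overhead.
\end{lemma}

\begin{lemma}[{\cite{cj}, as stated in \cite[Appendix A]{hhjk}}]
An algorithm for planar LC-DST with slack $\beta$ and ratio $\alpha$ against the path LP gives an $O(\alpha\log^4k)$ approximation for planar LC-DSF with slack $6\beta$, with polynomial overhead.
\end{lemma}
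\noindent
To apply Theorem~\ref{thm:path} to LC-ST, replace each edge by two opposite arcs. This at most doubles the LP value.

We turn to part (c). A \emph{junction solution} consists of a vertex $v$, a subgraph $H$, and a nonempty set of pairs, each satisfying $d_H(s_i,v)+d_H(v,t_i)\le(1+\epsilon)h$. Its \emph{density} is $c(H)$ divided by the number of these pairs.

\subsection{Existence of a Low-Density Junction}
We use the separator theorem of \cite{lt,thorup}. It says that in a connected planar graph with nonnegative vertex weights, every rooted spanning tree has three root paths whose removal leaves components with at most half of the total weight. The next lemma is essentially Thorup's decomposition.

\begin{lemma}\label{lem:groups}
Let $P_1,\dots,P_k$ be directed paths of length at most $h$ in a planar digraph, and let $H$ be their union. The paths can be partitioned into groups with the following property. Each group has a subgraph $H'\subseteq H$ containing its paths, and a directed path $Q\subseteq H'$ of length at most $h$ meeting all of them. Each edge lies in $O(\log k)$ of these subgraphs.
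\end{lemma}
\begin{proof}
We may assume that $H$ is weakly connected. Let $U_0=\{v_0\}$ for any vertex $v_0$. For odd $j$, let $U_j$ be the set of vertices reachable from $U_{j-1}$ within length $h$. For even $j>0$, let it be the set of vertices that reach $U_{j-1}$ within length $h$. These sets increase and exhaust $H$. Shortest-path forests for the layers $U_j\setminus U_{j-1}$ combine into a spanning tree rooted at $v_0$. Each of its root paths meets each layer in at most one directed path, of length at most $h$.

The paths through $v_0$ form one group, with $H'=H$ and $Q=\{v_0\}$. Every other $P_i$ lies in $U_{j+2}\setminus U_{j-1}$, where $j$ is least such that $P_i$ meets $U_j$. For each $j\ge1$, we handle these paths in the graph obtained from $H[U_{j+2}]$ by contracting $U_{j-1}$ into a root.

Weight each vertex by the number of these paths that start there, and take a separator. Outside the root, it consists of at most nine directed paths of length at most $h$. Each of them defines a group, with $H'$ the current graph minus its root. Put each $P_i$ that meets the separator into a group whose path it meets. Contract the separator into the root, and recurse on each remaining component together with the root.

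The recursion has depth $O(\log k)$, and components at the same depth are disjoint. Each edge takes part for at most three values of $j$.
\end{proof}

\begin{lemma}\label{lem:exist}
Every planar LC-DSF instance has a junction solution of density $O(\log^3k/\epsilon)\cdot\OPT/k$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:groups} to the paths of an optimal solution. Fix a group, and let $d$ denote distance in its subgraph $H'$. For each of its $m\le k$ pairs, mark a vertex where the pair's path meets $Q$. List the marks, with repetitions, as $q_1,\dots,q_m$ in order along $Q$. Let $\ell_j$ be the length of $Q$ up to $q_j$, and put
\[
A(u,j)=d(u,q_j)-\ell_j,\qquad B(j,u)=d(q_j,u)+\ell_j .
\]
Because one can walk forward along $Q$, $A(u,j)$ is nonincreasing in $j$ and $B(j,u)$ is nondecreasing in $j$.

Let $\nu(j)\le L$ be the exponent of $2$ in $j$, and let $\gamma=\epsilon h/L$. Each pair $(s,t)$ chooses an index $j$ minimizing
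\[
A(s,j)+B(j,t)-\gamma\,\nu(j).
\]
Comparing with the pair's own mark shows that $d(s,q_j)+d(q_j,t)\le(1+\epsilon)h$. For each chosen $j$, take shortest $s$-$q_j$ and $q_j$-$t$ paths for all pairs that chose it. Their union is a junction solution. We claim that each vertex $u$ lies in $O(L^2/\epsilon)$ of these solutions.

Suppose that $u$ lies on the $s$-$q_j$ path of a pair that chose $j$. Then $A(u,j)\in[-h,2h]$. Let $j^-=j-2^{\nu(j)}$, and suppose $j^-\ge1$. We have $\nu(j^-)>\nu(j)$ and $B(j^-,t)\le B(j,t)$, so the choice of $j$ forces $A(s,j^-)\ge A(s,j)+\gamma$. Also $A(s,j)=d(s,u)+A(u,j)$ and $A(s,j^-)\le d(s,u)+A(u,j^-)$. Therefore
\[
A(u,j^-)\ge A(u,j)+\gamma .
\]
If $j'<j$ and $\nu(j')=\nu(j)$, then $j'\le j^-$, and so $A(u,j')\ge A(u,j)+\gamma$. Thus at most $3h/\gamma+1$ such indices $j$ share a value of $\nu$. The $q_j$-$t$ paths are handled symmetrically, using $B$ and $j+2^{\nu(j)}$. This proves the claim.

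Over all groups, the junction solutions cover all $k$ pairs and cost $O(\log^3k/\epsilon)\cdot\OPT$ in total. The lemma follows by averaging.
\end{proof}

\subsection{Finding a Low-Density Junction}
\begin{proof}[Proof of Theorem~\ref{thm:forest}(c)]
Replace each length by $\lfloor l(e)n/(\epsilon h)\rfloor$, and put $h'=\lfloor(1+\epsilon)n/\epsilon\rfloor$. Every junction solution meets the bound $h'$ under the new lengths. Conversely, two simple paths of total new length at most $h'$ have total original length at most $(1+3\epsilon)h$.

For each vertex $v$, we solve the following LP of polynomial size. It has variables $z_{i,a}\ge0$ for each pair $i$ and each $a\in\{0,\dots,h'\}$, which sum to $1$. It also has capacities $x^{\rm out}$ on the timed edges of $G$ and $x^{\rm in}$ on those of the reverse of $G$. For each $i$, $x^{\rm in}$ must support a flow from $(v,0)$ that delivers $z_{i,a}$ to the state $(s_i,a)$ for all $a$ simultaneously. Likewise, $x^{\rm out}$ must support a flow that delivers $z_{i,a}$ to $(t_i,h'-a)$. Waiting is free. We minimize the total cost of the capacities.

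The optimum value $\Lambda$ is at most twice the density of any junction solution at $v$. To see this, take its shortest-path in-tree and out-tree at $v$, and divide by its number of pairs.

Let $z_i=\sum_az_{i,a}$. Pairs with $z_i\le1/(2k)$ have total value at most $1/2$. So for some $\zeta$, the set $I=\{i:\zeta<z_i\le2\zeta\}$ satisfies $\zeta|I|=\Omega(1/\log k)$. For $i\in I$, let $a_i$ be a median of $a$ under the weights $z_{i,a}$. Then $(2/\zeta)x^{\rm in}$ is feasible for the layered LP with root $v$, terminals $s_i$ and bounds $a_i$. Similarly, $(2/\zeta)x^{\rm out}$ is feasible for terminals $t_i$ and bounds $h'-a_i$. Here a repeated terminal keeps its smallest bound, and $v$ itself is ignored. Two calls to Theorem~\ref{thm:main} connect all pairs in $I$ at density $O(\log^2k\log\log k)\cdot\Lambda$.

Take the best result over all $v$, remove its pairs, and repeat. By Lemma~\ref{lem:exist}, when $k'$ pairs remain we pay $O(\log^5k\log\log k/\epsilon)\cdot\OPT/k'$ per pair removed. Summing the harmonic series and rescaling $\epsilon$ completes the proof.
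\end{proof}

\section{An Integrality Gap for the Path LP}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take a directed path $a_0,b_0,a_1,b_1,\dots$ with one \emph{paid} edge $(a_i,b_i)$ for each position $0\le i<s^s$. Paid edges cost $1$, and all other edges of the instance cost $0$. All edges of this path have length $0$. For $0\le j\le s$, a \emph{block of level $j$} is a set of $s^j$ consecutive positions starting at a multiple of $s^j$.

Add an edge $(r,a_i)$ of length $s-1-j$ for each $i$, where $j\le s-1$ is largest such that $s^j$ divides $i$. For each block $I$ of level $j\ge1$, add a terminal $t_I$. For each of the $s$ sub-blocks of $I$ of level $j-1$, add an edge of length $j-1$ from its last vertex $b_i$ to $t_I$. Let $h=s-1$. There are fewer than $s^s$ terminals. The graph is planar: draw $r$ above the path, and draw the terminals below it, nested according to their blocks.

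Each $t_I$ has $s$ paths of length at most $h$, one through each sub-block, and they share no paid edge. So capacity $1/s$ on the paid edges suffices, and $\Path\le s^{s-1}$.

Now consider a solution with slack $1+1/s$. Since $(1+1/s)h<s$, its path to a terminal $t_I$ of level $j$ must enter at a multiple of $s^{j-1}$. The solution therefore contains all paid edges of some sub-block of $I$. By induction, it omits at most $(s-1)^j$ paid edges from each block of level $j$. Its cost is at least $s^s-(s-1)^s\ge(1-1/e)s^s$.
\end{proof}

\appendix
\section{Solving the Layered LP}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Some terminal has no rooted route of cost $0$, so $\Lay\ge1$. We try $\Gamma=1,2,4,\dots$ in turn. For each, put $c'(e)=1+\lfloor c(e)kn/\Gamma\rfloor$ and $B=2kn$. The layered LP has an optimal solution $x^*$ with $\sum_ax^*_a\le kn$, because routes are simple. If $\Gamma\ge\Lay$, then $c'\cdot x^*\le B$. We show that in this case the procedure below finds a feasible solution of $c'$-cost at most $3B$. We use the first $\Gamma$ for which it succeeds, so $\Gamma\le2\Lay$.

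\paragraph{The Procedure.} Keep a weight $\omega_a$ on each timed edge, initially $1$, and let $\Omega=\sum_a\omega_a$. In each iteration, set
\[
\bar x_a=\frac{3B\omega_a}{c'(a)\Omega},\qquad\text{so that}\qquad c'\cdot\bar x=3B.
\]
Define $\hat x$ by rounding each prefix sum $\sum_{\tau'\le\tau}\bar x_{e,\tau'}$ down to a multiple of $1/(2|E|)$ and taking differences. Then $c'\cdot\hat x\le3B$, and $\hat x$ has at most $6B|E|$ nonzero entries. On any interval of times for a single edge, the masses of $\bar x$ and $\hat x$ differ by less than $1/(2|E|)$.

For each terminal $t$, build a network with an arc of capacity $\hat x_{e,\tau}$ from $(u,\tau)$ to $(v,\tau+l(e))$ for each timed edge in the support, where $e=(u,v)$. Add the nodes $(r,0)$ and $(t,h_t)$. Join consecutive times of each vertex by arcs of infinite capacity. If every terminal's network carries a unit flow from $(r,0)$ to $(t,h_t)$, we stop. Decomposing these flows into paths, and replacing closed subwalks by waiting, gives a feasible solution of polynomial support.

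Otherwise, some terminal $t$ has a cut of capacity less than $1$. Let $\theta_v$ be the earliest time of $v$ on its source side, or $\infty$ if there is none. Then $\theta_r=0$ and $\theta_t>h_t$, and the set
\[
K=\{((u,v),\tau):\ \theta_u\le\tau\ \text{ and }\ \tau+l(u,v)<\theta_v\}
\]
has $\hat x(K)<1$. It contains one interval of times for each edge, so $\bar x(K)<3/2$. Every rooted route for $t$ uses an element of $K$, namely the timed edge leaving its last state $(v,\tau)$ with $\tau\ge\theta_v$. Hence $x^*(K)\ge1$. Multiply $\omega_a$ by $1+1/c'(a)$ for each $a\in K$, and start the next iteration.

\paragraph{Running Time.} An update multiplies $\Omega$ by $1+\bar x(K)/(3B)\le1+1/(2B)$. It raises $\sum_ac'(a)x^*_a\ln\omega_a$ by at least $\ln2$, because $y\ln(1+1/y)\ge\ln2$ for $y\ge1$. If $c'\cdot x^*\le B$, then after $N$ updates
\[
N\ln2\le B\ln\Omega\le B\ln\big(|E|(h+1)\big)+N/2 .
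\]
So $N\le6B\ln(|E|(h+1))$, and we abandon $\Gamma$ if this bound is exceeded. For each edge, $\omega$ is a step function of time with at most $2N+1$ pieces. Each iteration therefore takes polynomial time.

\paragraph{Making Costs Equal.} The routes of each terminal have average $c'$-cost at most $3B$. Discard those of cost more than $6B$, which removes at most half of the flow. Rescale each flow to $1$ and use the capacities $x=2\hat x$. Delete unused edges. Subdivide each remaining edge $e$ into $c'(e)\le6B$ pieces, and put its whole length on the last piece. A route that entered $e$ at time $\tau$ enters all its pieces at time $\tau$, and each of these timed edges gets capacity $x_{e,\tau}$.

Let $X$ be the least power of two that is at least $6B=12kn$. Then $X\ge8kL$, and the first claim of the lemma holds. Given a feasible $T$ in the subdivided graph, keep the edges of $G$ all of whose pieces lie in $T$. They form a feasible solution of cost at most $|T|\Gamma/(kn)=O(|T|/X)\cdot\Lay$.
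\end{proof}

\end{document}
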